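# FIRST ORDER RIGIDITY OF TOPOLOGICAL LATTICES ON MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a closed topological manifold of dimension at least 2 is singled out among all Peano continua by one first order sentence about a lattice of closed sets. The same sentence works for every lattice that is a base for the closed sets. The manifold is also determined by the theory of its C\*-algebra of continuous functions. The main step is a definition of open $n$-cells that does not refer to points.

## Contents

1. Introduction
2. Bases and ultracoproducts
3. Transferring chains
4. Grids
5. Recognising open cells
6. Closed manifolds
7. Function algebras and remainders
8. Earlier work

## 1. INTRODUCTION

A *base* of a compact Hausdorff space $X$ in this note is a family $L$ of closed sets that contains $\emptyset$ and $X$, is closed under finite unions and intersections, and has every closed set as an intersection of its members. We view $L$ as the first order structure $(L,\subseteq)$. Some examples:

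- All closed subsets of $X$.
- The closed semi-algebraic subsets of a compact semi-algebraic set.
- The closed semi-linear subsets of a compact polyhedron.
- The lattice generated by the closed arcs of a circle that start in one and end in the other of two disjoint dense sets. It has no atoms.

Tressl [Tressl2016], continuing Grzegorczyk [Grzego1951], measures the strength of lattices like the first three by the structures they interpret. He finds arithmetic in many of them from dimension 2 on, using the atoms of the lattice as points. We ask what the theory of $L$ says about the space itself, and we want an answer that does not depend on the choice of $L$. Bankston showed that a finite graph is determined, among locally connected compact metric spaces, by the theory of any of its bases [Bankst1988], [Bankst2012]. We prove such a theorem for closed manifolds in every higher dimension.

Throughout, $n\ge2$. A *closed manifold* is a compact connected topological manifold without boundary; it need not be triangulable. A *Peano continuum* is a nonempty compact, connected, locally connected metric space. An *$n$-cell* is an open subset homeomorphic to $\mathbb R^n$.

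**Theorem A.** *For every closed $n$-manifold $M$ there is a sentence $\sigma_M$ in the language of posets such that for every Peano continuum $X$ and every base $L$ of $X$,*
$$L\models\sigma_M\iff X\text{ is homeomorphic to }M.$$

**Theorem B.** *There is a formula $\chi_n(x,y)$ such that for every Peano continuum $X$, every base $L$ of $X$ and all $A,B\in L$,*
$$L\models\chi_n(A,B)\iff\text{some $n$-cell of $X$ contains $A$ and misses $B$.}$$

**Theorem C.** *Let $M$ be a closed $n$-manifold and let $X$ be a Peano continuum. If the C\*-algebras $C(X)$ and $C(M)$ are elementarily equivalent, then $X$ is homeomorphic to $M$.*

The difficulty is that a formula mentions a bounded number of closed sets. Even the statement that a loop bounds a disc involves subdivisions of unbounded size, and in a general base there are no loops or points to speak about.

We proceed as follows. A chain of connected closed sets, however long, is remembered by two sets: the union of its even links and the union of its odd links. In section 3 this lets us carry chains from one space to an elementarily equivalent one. In section 4 we combine $n+1$ chains into a grid modelled on the $n$-sphere, and we carry over a statement about three successive refinements of grids. In section 5 we show that this statement already produces an $n$-cell. Section 6 passes from cells to manifolds, and section 7 contains Theorem C.

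The one deep result that we quote is the $\alpha$-approximation theorem 2.4. The formulas $\sigma_M$ and $\chi_n$ are obtained by compactness and are not written down. For model theory we refer to [ChaKei1990], and for dimension theory to [Engelk1995].

## 2. BASES AND ULTRACOPRODUCTS

**2.1. Definition.** Let $(X_j)_{j\in\Omega}$ be nonempty compact Hausdorff spaces and let $\mathcal V$ be an ultrafilter on $\Omega$. The projection $\bigsqcup X_j\to\Omega$ extends to a map $\beta(\bigsqcup X_j)\to\beta\Omega$. Its fibre $W$ over $\mathcal V$ is the **ultracoproduct** of the $X_j$. If all $X_j$ are equal, it is an **ultracopower**.

For closed sets $F_j\subseteq X_j$, let $[F_j]$ be the intersection of $W$ with the closure of $\bigsqcup F_j$. Sets of this form are called **internal**. "Almost all $j$" refers to $\mathcal V$.

**2.2. Reminder.** We use the following standard facts, see [Bankst1987] and [Gurevi1988].

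(a) If $L_j$ is a base of $X_j$, then $(F_j)\mapsto[F_j]$ identifies the ultraproduct of the $L_j$ with a base of $W$. In particular, two internal sets are disjoint, or one contains the other, if and only if this holds for almost all $j$.

(b) By compactness, finitely many closed subsets of $W$ with empty intersection are contained in internal sets with empty intersection. So there is an internal set between any closed set and any neighbourhood of it. A relatively clopen subset of an internal set is therefore internal. Hence $[F_j]$ is connected if the $F_j$ are.

(c) $C(W)$ is the C\*-ultraproduct of the $C(X_j)$. Thus every continuous $\pi:W\to\mathbb R^p$ is *induced* by a uniformly bounded family of continuous maps $f_j:X_j\to\mathbb R^p$, by extension to $\beta(\bigsqcup X_j)$. Whenever $\pi$ is induced by maps $f_j$ into a compact space and $A$ is closed in that space, we have $\pi^{-1}(\operatorname{int}A)\subseteq[f_j^{-1}(A)]\subseteq\pi^{-1}(A)$.

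(d) $[F_j]$ has covering dimension $\le n$ if and only if almost all $F_j$ do.[^1]

**2.3. Lemma.** *Let $\mathcal K_1,\mathcal K_2$ be classes of triples $(L,A,B)$, where $L$ is a base of a compact Hausdorff space and $A,B\in L$. Suppose that no formula holds in all members of $\mathcal K_1$ and fails in all members of $\mathcal K_2$. Then there are families $(L_i,A_i,B_i)$ in $\mathcal K_1$ and $(L'_j,A'_j,B'_j)$ in $\mathcal K_2$, and a homeomorphism between ultracoproducts of their spaces that sends $[A_i]$ to $[A'_j]$ and $[B_i]$ to $[B'_j]$.*

*Proof.* By assumption $\operatorname{Th}(\mathcal K_1)\cup\operatorname{Th}(\mathcal K_2)$ is consistent. So an ultraproduct of members of $\mathcal K_1$ is elementarily equivalent to an ultraproduct of members of $\mathcal K_2$. By the Keisler–Shelah theorem we may assume that the two are isomorphic. A compact Hausdorff space is the space of maximal filters of any of its bases. Now apply 2.2(a). □

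A continuous map $f:N\to M$ into a metric space is a **$\delta$-equivalence** if there is a continuous $g:M\to N$ with the following properties. The map $fg$ is homotopic to $\mathrm{id}_M$ with tracks of diameter $<\delta$. The map $gf$ is homotopic to $\mathrm{id}_N$ with tracks whose images under $f$ have diameter $<\delta$.

**2.4. Theorem** ($\alpha$-approximation). *Let $M$ be a closed $n$-manifold with a fixed metric. For every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $n$-manifold to $M$ is $\varepsilon$-close to a homeomorphism.*

*Proof.* For $n\ge5$ this is due to Chapman and Ferry [ChaFer1979], and for $n=4$ see [FerWei1991]. For $n=2$ it is [Jakobs1983]. For $n=3$ it is [Jakobs1988] together with Perelman's solution of the Poincaré conjecture [MorTia2007]. □

## 3. TRANSFERRING CHAINS

**3.1. Set up.** In sections 3 and 4 we are given two families $(M_i)$ and $(X_j)$ of Peano continua, an ultrafilter on each index set, and a homeomorphism between the two ultracoproducts. We identify these spaces and call the result $W$. It carries two bases, the **$M$-internal** and the **$X$-internal** sets.

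We often drop the subscripts $i$ and $j$, and use one letter both for a family of closed sets and for the internal set that it defines. Objects need only be defined for almost all indices. We freely use Łoś's theorem in the following form: to prove a statement about all elements of a finite set attached to $X_j$, for almost all $j$, it suffices to rule out a family of counterexamples, that is, an element of the ultraproduct of these finite sets.

A **chain** in a space is a sequence $E(0),\dots,E(l)$ of closed sets that cover the space, such that $E(a)\cap E(b)\ne\emptyset$ if and only if $|a-b|\le1$.

**3.2. Proposition.** *Let $k_i\ge2$ be integers. Let $u_i:M_i\to[0,k_i]$ be continuous surjections under which preimages of closed intervals are connected. Let $\Lambda$ be the ultraproduct of the ordered sets $\{0,\dots,k_i\}$, and for $\lambda\in\Lambda$ put*
$$H^r(\lambda)=\big[\,u_i^{-1}[\lambda_i-r,\lambda_i+r]\,\big].$$
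*Then there are chains $E_j(0),\dots,E_j(l_j)$ in $X_j$ and an order isomorphism $\theta$ from $\Lambda$ onto the ultraproduct of the sets $\{0,\dots,l_j\}$ such that*
$$H^{0.7}(\lambda)\subseteq E(\theta\lambda)\subseteq H^{0.8}(\lambda)\qquad(\lambda\in\Lambda).\tag{1}$$

*Proof.* For $c\in\{0,1\}$ and $0<r<1$, let $F_c^r$ be the $M$-internal set given by the union of the sets $u_i^{-1}[a-r,a+r]$ over the integers $a\equiv c \pmod 2$. If $\lambda$ has parity $c$, then $H^r(\lambda)$ is nonempty, connected and clopen in $F_c^r$.

For $r<r'$, the set $F_c^r$ lies in the interior of $F_c^{r'}$. So 2.2(b) gives $X$-internal sets $Y_c,Z_c$ with
$$F_c^{0.6}\subseteq Y_c\subseteq F_c^{0.7}\subseteq Z_c\subseteq F_c^{0.8}.$$
In a Peano continuum, a closed set can be enlarged to a finite union of continua without meeting a given closed set disjoint from it. Hence we may assume that $Z_{c,j}$ has finitely many components.

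A *link of parity $c$* in $X_j$ is a component of $Z_{c,j}$ that meets $Y_{c,j}$. Since $F_0^{0.6}\cup F_1^{0.6}=W$, the links cover $X_j$ for almost all $j$. A family of links of parity $c$ defines an *internal link*, which is connected and clopen in $Z_c$.

<u>Claim.</u> For each $\lambda$ of parity $c$ there is a unique internal link $T$ of parity $c$ with $H^{0.7}(\lambda)\subseteq T\subseteq H^{0.8}(\lambda)$. Every internal link arises from exactly one $\lambda$.

*Proof of the claim.* The set $H^{0.7}(\lambda)\cap Y_c$ contains $H^{0.6}(\lambda)$ and is clopen in $Y_c$. So it is nonempty and $X$-internal, and it meets an internal link $T$ of parity $c$. The connected set $H^{0.7}(\lambda)\subseteq Z_c$ meets the clopen set $T$, so it lies in $T$. The connected set $T\subseteq F_c^{0.8}$ meets the clopen set $H^{0.8}(\lambda)$, so it lies in that set. Uniqueness of $T$ and of $\lambda$ is clear.

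Conversely, let $T$ be an internal link of parity $c$. Then $T\cap F_c^{0.7}$ is nonempty and clopen in $F^{0.7}_c$, hence $M$-internal. So it meets some $H^{0.7}(\lambda)$, and $T$ is the link belonging to $\lambda$. □

By the claim, the links belonging to $\lambda$ and $\mu$ meet if and only if $|\lambda-\mu|\le1$. So for almost all $j$, the intersection graph of the links of $X_j$ has degrees $\le2$, and the link belonging to $0$ has degree $1$. The graph is connected because $X_j$ is. Hence it is a path. We number it starting with the link belonging to $0$. This gives the chains $E_j$ and a bijection $\theta$ with (1) and $\theta0=0$.

Finally let $\lambda<\mu$. The set $[u_i^{-1}[0,\lambda_i]]$ is connected and misses $E(\theta\mu)$. So it lies in one of the two disjoint internal sets given by $\bigcup_{a<\theta\mu}E(a)$ and $\bigcup_{a>\theta\mu}E(a)$. It meets $E(0)$, so it lies in the first. It also meets $E(\theta\lambda)$, and therefore $\theta\lambda<\theta\mu$. □

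## 4. GRIDS

Let $K$ be the boundary of the cube $[0,1]^{n+1}$, with coordinates indexed by $v=0,\dots,n$. Put $\infty=(1,\dots,1)$.

**4.1. Definition.** Let $X$ be a compact metric space with chains $E_v(0),\dots,E_v(l_v)$, $l_v\ge2$, for $v=0,\dots,n$. An *index* is a tuple $a=(a_v)$ of integers with $0\le a_v\le l_v$. The entry $a_v$ is *extreme* if it is $0$ or $l_v$, and $a$ is *admissible* if it has an extreme entry. The index $l=(l_v)$ is the *corner*.

The *tile* of $a$ is $E(a)=\bigcap_vE_v(a_v)$. The *star* $\mathrm{St}(a)$ is the union of the tiles $E(b)$ with $|a_v-b_v|\le1$ for all $v$. The chains form a **grid** if:

G1. $E(a)=\emptyset$ unless $a$ is admissible.

G2. $E(a)\cap E(b)\neq\emptyset$ whenever $|a_v-b_v|\le1$ for all $v$ and $a_w=b_w$ is extreme for some $w$.

A grid $G'$ **refines** a grid $G$ if there are nondecreasing maps $p_v:\{0,\dots,l'_v\}\to\{0,\dots,l_v\}$ with $p_v(0)=0$, $p_v(l_v')=l_v$ and $E'_v(b)\subseteq E_v(p_v(b))$ for all $b$.

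**4.2. Definition.** Fix closed subsets $C_0\subseteq\dots\subseteq C_4$ of $X$. For $s\le3$ and $\eta>0$, a grid is **$(s,\eta)$-fine** if:

F1. $E(l)\cup C_{s+1}=X$ and $\mathrm{St}(l)\cap C_s=\emptyset$.

F2. $\operatorname{diam}\mathrm{St}(a)<\eta$ for every admissible $a$ such that $\mathrm{St}(a)$ meets $C_s$ or some entry of $a$ is $0$.

We say that $(X,C_0,\dots,C_4)$ **has enough grids** if the following holds for $s=0$ and for $s=1$.

> For every $\eta$ there is an $(s,\eta)$-fine grid $G$ such that for every $\eta'$ there is an $(s,\eta')$-fine refinement $G'$ of $G$ which has $(2,\eta'')$-fine and $(3,\eta'')$-fine refinements for every $\eta''$.

We return to 3.1. Suppose that each $M_i$ contains an $n$-cell, which we identify with $\mathbb R^n$. Let $D_i(r)$ be its closed ball of radius $r$ about $0$. By 2.2(b) we can choose $X$-internal sets $C_0,\dots,C_4$ with
$$D(2s+1)\subseteq C_s\subseteq D(2s+2).\tag{2}$$

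**4.3. Proposition.** *For almost all $j$, the tuple $(X_j,C_{0,j},\dots,C_{4,j})$ has enough grids.*

*Proof.* A *collapse of level $s$* is a family of continuous maps $m=m_i:M_i\to K$ that send the interior of $D_i(2s+3)$ homeomorphically onto $K\setminus\{\infty\}$, and the rest of $M_i$ to $\infty$. This rest is connected, because $M_i$ and the boundary of the ball are connected. So $m_i$ has connected fibres, and preimages of closed connected sets are connected. Since $n\ge2$, the points of $K$ whose $v$-th coordinate lies in a given closed interval form a connected set.

Hence, given integers $k=k_i\ge2$, we can apply 3.2 to each of the $n+1$ coordinates $k\cdot m_v$ of $k\cdot m$. We call the resulting chains in $X_j$ a *copy* of $(m,k)$. The isomorphisms $\theta_v$ preserve end points and adjacency, so we use them to identify indices on the two sides.

A copy is a grid for almost all $j$. Indeed, at each point of $M_i$ some $k\,m_v$ equals $0$ or $k$, so G1 follows from the right half of (1). If $a,b$ are as in G2, then $(a+b)/2k$ lies in $K$, which is the image of $m$. So G2 follows from the left half of (1).

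<u>Claim 1.</u> Let $m$ be a collapse of level $s\le3$ and let $\eta_j>0$. If each $k_i$ is large enough, then every copy of $(m,k)$ is $(s,\eta_j)$-fine for almost all $j$.

*Proof.* We have $C_4\subseteq D(10)$, so $\dim C_{4,j}\le n$ for almost all $j$ by 2.2(d). By Ostrand's colouring theorem, $C_{4,j}$ is the union of the relative interiors of closed subsets $Y_{0,j},\dots,Y_{n,j}$, each of which is a finite disjoint union of closed *pieces* of diameter $<\eta_j$.

Let $T_{t,j}$ be the complement in $C_{4,j}$ of the relative interior of $Y_{t,j}$. The internal sets $T_0,\dots,T_n$ have empty intersection. So they lie in $M$-internal sets $T_0^*,\dots,T^*_n$ with empty intersection. By Lebesgue's lemma, every sufficiently small subset of $D_i(9)$ misses some $T^*_{t,i}$.

For an admissible index $a$ put
$$Q(a)=\{y\in K: |ky_v-a_v|\le1.8\text{ for all }v\}.$$
By (1) we have $\mathrm{St}(a)\subseteq m^{-1}(Q(a))$. Let $\Gamma_i$ be the union of $m_i(D_i(2s+2))$ and the set of points of $K$ that have a coordinate $0$. It is compact and does not contain $\infty$. So for large $k_i$ we have:

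- $Q(l)$ misses $\Gamma_i$.
- If $Q(a)$ meets $\Gamma_i$, then $m_i^{-1}(Q(a))$ lies in $D_i(2s+3)$ and its convex hull misses some $T^*_{t,i}$.

The first item and (2) give $\mathrm{St}(l)\cap C_s=\emptyset$. Moreover $W=[m_i^{-1}(\infty)]\cup D(2s+3)\subseteq E(l)\cup C_{s+1}$. This is F1.

Suppose that $a$ is a family of counterexamples to F2. Then $Q(a)$ meets $\Gamma$. By the second item, $\mathrm{St}(a)$ lies in a connected subset $P$ of $D(9)\subseteq C_4$ that misses some $T_t$. So $P\subseteq Y_t$. For almost all $j$, the star has diameter $\ge\eta_j$ and thus meets two pieces of $Y_{t,j}$. Hence $Y_t$ is the union of two disjoint internal sets that both meet $P$. This contradicts the connectedness of $P$. □

<u>Claim 2.</u> Let $G$ be a copy of $(m,k)$, where $m$ has level $s$. Let $s\le s'\le3$ and $\eta_j>0$. Then there is a pair $(m',k')$, with $m'$ of level $s'$, that has a copy which is $(s',\eta_j)$-fine and refines $G$ for almost all $j$.

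*Proof.* Precompose $m_i$ with a radial homeomorphism from the open ball of radius $2s'+3$ onto the open ball of radius $2s+3$ that is the ident on most of the smaller ball, and send everything else to $\infty$. This gives a collapse $m'$ of level $s'$ with $|m'_v-m_v|\le0.1/k$ for all $v$. Let $k'=Nk$, where $N=N_i\ge10$ is large enough for claim 1. Let $G'$ be a copy of $(m',k')$.

Let $p(b)$ be the integer nearest to $b/N$, rounding down in case of a tie. If $|k'm'_v-b|\le0.8$, then $|km_v-p(b)|\le0.7$. So (1) gives $E'_v(b)\subseteq E_v(p(b))$ in $W$. As the maps $\theta_v$ preserve the order, the following hold for almost all $j$:

- $E'_v(0)\subseteq E_v(0)$ and $E'_v(l'_v)\subseteq E_v(l_v)$.
- For all $b\le b'$ there are $a\le a'$ with $E'_v(b)\subseteq E_v(a)$ and $E'_v(b')\subseteq E_v(a')$.

For such $j$, the set $I(b)=\{a:E'_v(b)\subseteq E_v(a)\}$ consists of one number or of two consecutive numbers. Put $p_v(b)=\max_{b'\le b}\min I(b')$ for $b<l'_v$, and $p_v(l'_v)=l_v$. The two items show that $p_v(b)\in I(b)$ and $p_v(0)=0$. So $G'$ refines $G$. □

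Now suppose that the condition in 4.2 fails for almost all $j$, for one and the same $s$. Choose numbers $\eta_j$ witnessing this. Claim 1 gives an $(s,\eta_j)$-fine copy $G$. Choose $\eta'_j$ for which $G_j$ has no refinement as required. Claim 2 gives an $(s,\eta'_j)$-fine copy $G'$ that refines $G$. So there are $\eta''_j$ and $s''\in\{2,3\}$ such that $G'_j$ has no $(s'',\eta''_j)$-fine refinement, for almost all $j$. This contradicts claim 2. □

## 5. RECOGNISING OPEN CELLS

**5.1. Outline.** In this section $X$ is a single compact metric space, and $(X,C_0,\dots,C_4)$ has enough grids. We will find an $n$-cell between $C_0$ and $C_1$. Grids give maps from $X$ to the sphere that are almost injective on $C_1$. We correct these maps by homeomorphisms of the sphere so that they converge. No local property of $X$ is assumed, so 2.4 is only applied to self-maps of the sphere.

We identify $K$ with the round unit sphere $S$ by a fixed homeomorphism, and write $d$ for the geodesic metric. We also use $d$ for the uniform distance between maps into $S$. Maps are continuous and are identified with their graphs.

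**5.2. Definition.** For a closed set $R\subseteq X\times S$ let $R^y=\{x:(x,y)\in R\}$. We say that $R'$ is **$\gamma$-near** $R$ if for every $(x,y')\in R'$ there is $(x,y)\in R$ with $d(y,y')<\gamma$.

An **$(s,\eta)$-picture** with *pole* $q\in S$ is a pair $(e,R)$, where $e:X\to S$ is a map and $R\supseteq e$ is closed in $X\times S$, such that:

- Every $R^y$ is nonempty, and either misses $C_s$ or has diameter $<\eta$.
- $R^q$ misses $C_s$, and $e=q$ outside $C_{s+1}$.

A map $\varphi:X\to S$ is **$\delta$-good** if for all $\eta>0$ and $s\in\{2,3\}$ there is an $(s,\eta)$-picture $(e,R)$ with $R$ $\delta$-near $\varphi$. Explicitly, $d(\varphi(x),y)<\delta$ for all $(x,y)\in R$.

**5.3. Lemma.** *Let $s\in\{0,1\}$ and $\eta>0$. There is an $(s,\eta)$-picture $(e,R)$ with pole $\infty$ and the following property. For every $\delta>0$ there is a $\delta$-good map $\psi$ that is $\delta$-near $R$ and equal to $\infty$ outside $C_{s+1}$.*

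*Proof.* A *scale* for a grid consists of numbers $0=t_{v,0}<\dots<t_{v,l_v-1}=1$ for each $v$. Put
$$J_v(0)=\{0\},\qquad J_v(a)=[t_{v,a-1},t_{v,a}]\quad(0<a<l_v),\qquad J_v(l_v)=\{1\}.$$
For an admissible index $a$, the *box* $J(a)=\prod_vJ_v(a_v)$ lies in $K$. Let $R$ be the union of the sets $E(a)\times J(a)$ over the admissible $a$.

By Tietze's theorem there are functions $e_v$ that equal $t_{v,a}$ on $E_v(a)\cap E_v(a+1)$ and map $E_v(a)$ into $J_v(a)$. Then $e=(e_v)$ maps each tile into its box. By G1, $e$ is a map $X\to K$ contained in $R$.

Given $y\in K$, choose $a$ with $y\in J(a)$ such that $a_v$ is extreme whenever $y_v\in\{0,1\}$. Then $a$ is admissible and $\emptyset\neq E(a)\subseteq R^y\subseteq\mathrm{St}(a)$. For $y=\infty$ this index is the corner. Hence *an $(s,\eta)$-fine grid with any scale gives an $(s,\eta)$-picture with pole $\infty$.*

Let $G'$ refine a scaled grid $G$ via the maps $p_v$. Consecutive links meet, so $p_v$ increases in steps of at most $1$ and is onto. Divide $J_v(a)$ into equal consecutive parts, one for each $b\in p_v^{-1}(a)$. If $a$ is extreme, these parts are single points. An arbitrarily small perturbation of the division points is a scale for $G'$. Hence *$G'$ has scales whose relation $R'$ is as near $R$ as we like.*

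If $G'$ is $(s,\eta')$-fine, we can also bound the boxes of these scales. Let $0<a<l_v$ and $p_v^{-1}(a)=\{b+1,\dots,b+N\}$. Consider the tiles of $G'$ whose $v$-th entry runs from $b$ to $b+N+1$ and whose other entries are $0$. They have diameter $<\eta'$ by F2, and consecutive ones meet by G2. The first lies in $E_v(a-1)$ and the last lies in $E_v(a+1)$. So
$$N\eta'\ge\operatorname{dist}\big(E_v(a-1),E_v(a+1)\big)>0.$$
Thus the boxes of $G'$ are uniformly small when $\eta'$ is small.

Now take $G$ as in 4.2, with any scale, and let $(e,R)$ be its picture. Given $\delta$, take $G'$ as in 4.2 for a very small $\eta'$. Scale it so that its picture $(\psi,R')$ has $R'$ $\delta$-near $R$ and all its boxes have diameter $<\delta/2$. Then $R'$ is $\delta/2$-near $\psi$. The refinements of $G'$ provided by 4.2 give pictures that are $\delta/2$-near $R'$. So $\psi$ is $\delta$-good. □

**5.4. Lemma.** *Let $\varphi:X\to S$ be constant outside $C_s$ and let $0<\gamma<1$. If $\eta$ is small enough, then for every $(s,\eta)$-picture $(e,R)$ there is a map $h:S\to S$ with $d(h(y),\varphi(x))<\gamma$ for all $(x,y)\in R$.*

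*Proof.* For small $\eta$, each set $\varphi(R^y)$ has diameter $<\gamma$. Pick $z_y\in\varphi(R^y)$. Since $R$ is compact, $y$ has a neighbourhood $U_y$ such that $\varphi(R^{y'})$ lies in the open $\gamma$-ball about $z_y$ for all $y'\in U_y$. Average finitely many of the $z_y$ in $\mathbb R^{n+1}$, using a partition of unity subordinate to the $U_y$, and project radially to $S$. This works because $\gamma$-balls in $S$ are convex. □

**5.5. Lemma.** *Let $\delta<1/2$ and let $\varphi$ be $\delta$-good. Let $R$ be as in 5.3 for $s=1$. Suppose that $h:S\to S$ satisfies $d(h(y),\varphi(x))<\delta$ for all $(x,y)\in R$. Then $h$ is an $11\delta$-equivalence.*

*Proof.* Choose $\gamma<\delta$ so small that $h$ varies by less than $\delta$ on sets of diameter $\le3\gamma$, and that $d(h\psi,\varphi)<\delta$ for every map $\psi$ that is $\gamma$-near $R$. The latter is possible because $R$ is compact. By 5.3 there is such a $\psi$ that is $\gamma$-good and constant outside $C_2$.

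Since $\varphi$ is $\delta$-good, 5.4 gives a picture $(e',R')$ for $s=2$ and a map $g:S\to S$ with
$$d(\varphi(x),y)<\delta\quad\text{and}\quad d(g(y),\psi(x))<\gamma\qquad\text{for }(x,y)\in R'.$$
Choose $\gamma'<\delta$ such that $g$ varies by less than $\gamma$ on sets of diameter $\le\gamma'$. The map $e'$ is constant outside $C_3$, and $\psi$ is $\gamma$-good. So 5.4 gives a picture $(e'',R'')$ for $s=3$ and a map $h':S\to S$ with
$$d(\psi(x),y)<\gamma\quad\text{and}\quad d(h'(y),e'(x))<\gamma'\qquad\text{for }(x,y)\in R''.$$

Let $y\in S$. For $(x,y)\in R'$, consecutive terms of the sequence $hg(y),\,h\psi(x),\,\varphi(x),\,y$ are $\delta$-close. For $(x,y)\in R''$, consecutive terms of $gh'(y),\,ge'(x),\,\psi(x),\,y$ are $\gamma$-close, and those of $h'(y),\,e'(x),\,\varphi(x),\,h\psi(x),\,h(y)$ are $\delta$-close. Since all fibres of $R'$ and $R''$ are nonempty, we get
$$d(hg,\mathrm{id})<3\delta,\qquad d(gh',\mathrm{id})<3\gamma,\qquad d(h',h)<4\delta.$$

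We now use geodesic homotopies. The one from $hg$ to $\mathrm{id}$ has tracks of diameter $<3\delta$. The one from $h$ to $h'$, followed by $g$, is a homotopy from $gh$ to $gh'$; the images of its tracks under $h$ have diameter $<4\delta+6\delta$. The one from $gh'$ to $\mathrm{id}$ has tracks whose images under $h$ have diameter $<\delta$. □

**5.6. Proposition.** *There is an $n$-cell $O$ of $X$ with $C_0\subseteq O\subseteq C_1$.*

*Proof.* For $0<\varepsilon<1/10$, use 2.4 to choose $\delta(\varepsilon)<\varepsilon$ such that every $11\delta(\varepsilon)$-equivalence $S\to S$ is $\varepsilon$-close to a homeomorphism. For $t=0,1,\dots$ we construct closed sets $R_t\subseteq X\times S$, numbers $\varepsilon_t<1/10$ and maps $\varphi_t:X\to S$ such that:

(i) $\varphi_t$ is $\delta(\varepsilon_t)$-good, is $\varepsilon_t$-near $R_t$, and equals $\infty$ outside $C_1$.

(ii) $\varepsilon_{t+1}\le\varepsilon_t/2$ and $d(\varphi_{t+1},\varphi_t)\le4\varepsilon_t$.

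(iii) Let $\varphi$ be any map that is $10\varepsilon_t$-near $R_t$. If $t=0$, then $\infty\notin\varphi(C_0)$. If $t>0$ and $d(y,\infty)\ge1/t$, then any two points of $C_1\cap\varphi^{-1}(y)$ have distance $<1/t$.

Let $R_0$ be given by 5.3 for $s=0$. Since $R_0^\infty$ misses $C_0$, (iii) holds for small $\varepsilon_0$. Then 5.3 provides $\varphi_0$.

Suppose that $\varphi_t$ has been constructed. By 5.3 for $s=1$ and by 5.4, there are a $(1,\frac1{t+1})$-picture $(e,R)$ with the property stated in 5.3 and a map $h$ with $d(h(y),\varphi_t(x))<\delta(\varepsilon_t)$ on $R$. By 5.5, $h$ is $\varepsilon_t$-close to a homeomorphism $\kappa$ of $S$. So
$$d(\kappa(y),\varphi_t(x))<2\varepsilon_t\qquad\text{for }(x,y)\in R.$$

Let $c:S\to S$ move points along the meridians through $\infty$, by at most $2\varepsilon_t$, in such a way that it collapses the closed $2\varepsilon_t$-ball about $\infty$ to $\infty$ and is injective elsewhere. It is a uniform limit of homeomorphisms. Put
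$$R_{t+1}=\{(x,c\kappa(y)):(x,y)\in R\}.$$
Its fibres over points other than $\infty$ are fibres of $R$, so they miss $C_1$ or have diameter $<\frac1{t+1}$. By compactness, (iii) holds for all small $\varepsilon_{t+1}$. Fix such an $\varepsilon_{t+1}\le\varepsilon_t/2$.

Only now do we choose $\gamma$, and a $\gamma$-good map $\psi$ that is $\gamma$-near $R$. Put $\varphi_{t+1}=c\kappa\psi$. If $\gamma$ is small, then $\varphi_{t+1}$ is $\varepsilon_{t+1}$-near $R_{t+1}$ and $d(\kappa\psi,\varphi_t)<2\varepsilon_t$. The latter gives (ii), and shows that $\varphi_{t+1}=\infty$ outside $C_1$.

To see that $\varphi_{t+1}$ is good, fix beforehand a homeomorphism of $S$ that is $\delta(\varepsilon_{t+1})/2$-close to $c\kappa$. It carries pictures to pictures, possibly changing the pole. If $\gamma$ is small, it carries pictures that are $\gamma$-near $\psi$ to pictures that are $\delta(\varepsilon_{t+1})$-near $\varphi_{t+1}$. This gives (i) and completes the construction.

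By (ii), the $\varphi_t$ converge uniformly to a map $\varphi$ with $d(\varphi,\varphi_t)\le8\varepsilon_t$. So $\varphi$ is $10\varepsilon_t$-near $R_t$ for every $t$. Let $O=\varphi^{-1}(S\setminus\{\infty\})$. By (i) and (iii), $C_0\subseteq O\subseteq C_1$ and $\varphi$ is injective on $O$. A $\delta$-good map has $\delta$-dense image, so $\varphi$ is onto. Since $\varphi$ is a closed map, it restricts to a homeomorphism from $O$ onto $S\setminus\{\infty\}\cong\mathbb R^n$. □

**5.7. Theorem.** *In the situation of 3.1, let $A,B$ be $M$-internal sets such that, for almost all $i$, some $n$-cell of $M_i$ contains $A_i$ and misses $B_i$. Then there are $X$-internal sets $A'\supseteq A$ and $B'\supseteq B$ such that, for almost all $j$, some $n$-cell of $X_j$ contains $A'_j$ and misses $B'_j$.*

*Proof.* Identify the given cells with $\mathbb R^n$ so that $A_i\subseteq D_i(1)$, and choose $C_0,\dots,C_4$ as in (2). Then $A\subseteq C_0$ and $B\cap C_1=\emptyset$. Let $A'=C_0$, and let $B'\supseteq B$ be $X$-internal and disjoint from $C_1$. Now apply 4.3 and 5.6. □

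*Proof of Theorem B.* Consider the triples $(L,A,B)$ where $L$ is a base of a Peano continuum and $A,B\in L$. Let $\mathcal K_1$ consist of those for which a cell exists, and let $\mathcal K_2$ consist of the others. By 5.7, the conclusion of 2.3 cannot hold. So some formula separates the two classes. □

**5.8. Corollary.** *There is a sentence that holds in a base of a Peano continuum $X$ if and only if $X$ is a closed $n$-manifold.*

*Proof.* Every closed $n$-manifold is the union of $n+1$ cells [Luft1969], and such a cover can be shrunk to a cover by members of any base. So we say that $X$ is the union of $n+1$ elements $x$ that satisfy $\chi_n(x,\emptyset)$. □

## 6. CLOSED MANIFOLDS

Fix a closed $n$-manifold $M$ with a metric. A **test pair** is a pair $(A,U)$ of subsets of $M$ such that $A$ is compact with nonempty interior, $U$ is open, and there is an $n$-cell $O$ with $A\subseteq O$ and $\overline O\subseteq U$. The next lemma is a finite form of the usual lifting argument for cell-like maps, cf. [Lacher1977].

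**6.1. Lemma.** *For every $\delta>0$ there is a finite set $\mathcal P$ of test pairs, whose first entries cover $M$, with the following property. Let $f:N\to M$ be a continuous map from a closed $n$-manifold such that, for all $(A,U)\in\mathcal P$, the set $f^{-1}(A)$ is nonempty and contractible in $f^{-1}(U)$. Then $f$ is a $\delta$-equivalence.*

*Proof.* Choose $r_0<\delta/5$ such that any two $2r_0$-close maps into $M$ are homotopic with tracks of diameter $<\delta$. Given $r_t$, choose a finite set $\mathcal P_t$ of test pairs $(A,U)$ with $\operatorname{diam}U<r_t$ such that the interiors of the sets $A$ cover $M$. Then choose $r_{t+1}\le r_t/10$ such that every set of diameter $<10r_{t+1}$ lies in one of these sets $A$. Put $\mathcal P=\mathcal P_0\cup\dots\cup\mathcal P_{2n+2}$.

The *size* of a subset of $N$ is the diameter of its image under $f$. For $t\le 2n+1$, a map from a sphere to $N$ with image of size $<10r_{t+1}$ extends over the ball with image of size $<r_t$. By induction over skeleta we get the following, for $t\le n+1$.

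> $(*)_t$ Let $P$ be a finite simplicial complex of dimension $\le n+1$. Suppose that a map to $N$ is given on a subcomplex containing all vertices, and that the given part of each simplex has image of size $<10r_{t+n+1}$. Then the map extends to $P$ so that each simplex has image of size $<r_t$.

Take a finite open cover of $M$ with mesh $<r_{2n+2}$ whose nerve has dimension $\le n$. The set $f(N)$ is $r_{2n+2}$-dense. So we can send each vertex of the nerve to a point of $N$ whose image is within $r_{2n+2}$ of the corresponding open set. Extend by $(*)_{n+1}$ and compose with a canonical map from $M$ to the nerve. This gives $g:M\to N$ with $fg$ $2r_{n+1}$-close to $\mathrm{id}_M$. So $fg$ is homotopic to $\mathrm{id}_M$ as required.

The space $N$ is a compact ANR of dimension $n$. So there are a finite complex $Q$ of dimension $\le n$ and maps $\alpha:N\to Q$, $\beta:Q\to N$ such that $\beta\alpha$ is homotopic to $\mathrm{id}_N$ with arbitrarily small tracks. We make these tracks, and their images under $gf$, have size $<r_0$. Subdivide $Q$ so that $\beta$ maps simplices to sets of size $<r_{n+1}$.

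Triangulate $Q\times[0,1]$ without new vertices. Map the two ends by $\beta$ and $gf\beta$. The given part of each simplex then has image of size $<5r_{n+1}$. So $(*)_0$ gives a homotopy from $\beta$ to $gf\beta$ with tracks of size $<3r_0$. Altogether $\mathrm{id}_N\simeq\beta\alpha\simeq gf\beta\alpha\simeq gf$ with tracks of size $<5r_0<\delta$. □

**6.2. Theorem.** *Suppose that an ultracoproduct of Peano continua $X_j$ is homeomorphic to an ultracopower of $M$. Then $X_j$ is homeomorphic to $M$ for almost all $j$.*

*Proof.* We are in the situation of 3.1 with $M_i=M$. Choose $\delta$ by 2.4, for $\varepsilon=1$, and then choose $\mathcal P$ by 6.1. Let $\pi:W\to M$ be the surjection induced by the identity maps $M_i\to M$.

Embed $M$ in some $\mathbb R^p$ as a retract of a neighbourhood. By 2.2(c), $\pi$ is also induced by maps $X_j\to\mathbb R^p$. Almost all of them take values in that neighbourhood. After composing with the retraction, we may assume that $\pi$ is induced by maps $f_j:X_j\to M$.

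Let $(A,U)\in\mathcal P$, with cell $O$. Choose a compact neighbourhood $A^+\subseteq O$ of $A$ and put $B=M\setminus O$. Then $B$ is a neighbourhood of $M\setminus U$. So 2.2(c), applied on both sides, gives
$$[f_j^{-1}(A)]\subseteq\pi^{-1}(A)\subseteq[A^+],\qquad[f_j^{-1}(M\setminus U)]\subseteq\pi^{-1}(M\setminus U)\subseteq[B].$$
By 5.7, for almost all $j$ there is an $n$-cell of $X_j$ between $f_j^{-1}(A)$ and $f_j^{-1}(U)$. Moreover $f_j^{-1}(A)\neq\emptyset$ for almost all $j$, because $\pi^{-1}(\operatorname{int}A)\neq\emptyset$.

Since $\mathcal P$ is finite, for almost all $j$ this holds for all pairs at once. For such $j$, the continuum $X_j$ is covered by $n$-cells, so it is a closed $n$-manifold. By 6.1, $f_j$ is a $\delta$-equivalence. By 2.4, $X_j$ is homeomorphic to $M$. □

*Proof of Theorem A.* Let $\mathcal K_1$ be the class of bases of $M$. Let $\mathcal K_2$ be the class of bases of Peano continua that are not homeomorphic to $M$. Take $A=B=\emptyset$ throughout. By 6.2 and 2.3, some sentence holds in all of $\mathcal K_1$ and fails in all of $\mathcal K_2$. □

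## 7. FUNCTION ALGEBRAS AND REMAINDERS

Here C\*-algebras are regarded as structures in continuous logic [BBHU2008]. Theorem C is the case of a constant sequence in the following statement. It says that the theory of $C(M)$ is isolated among those of Peano continua.

**7.1. Corollary.** *Let $M$ be a closed $n$-manifold and let $X_1,X_2,\dots$ be Peano continua. Suppose that the value of each sentence in $C(X_j)$ converges to its value in $C(M)$. Then $X_j$ is homeomorphic to $M$ for all large $j$.*

*Proof.* Otherwise we may assume that no $X_j$ is homeomorphic to $M$. A nonprincipal ultraproduct of the $C(X_j)$ is elementarily equivalent to $C(M)$. By the Keisler–Shelah theorem for metric structures, the two algebras have isomorphic ultrapowers. An ultrapower of an ultraproduct is again an ultraproduct of the same factors. So 2.2(c) and Gelfand duality contradict 6.2. □

The last consequence does not mention logic and needs no set theoretic hypothesis. We write $Z^*=\beta Z\setminus Z$ for the Stone–Čech remainder.

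**7.2. Corollary.** *Let $M$ be a closed $n$-manifold and let $X_1,X_2,\dots$ be Peano continua. Then $(\bigsqcup X_j)^*$ is homeomorphic to $(M\times\mathbb N)^*$ if and only if all but finitely many $X_j$ are homeomorphic to $M$.*

*Proof.* Finitely many summands do not affect the remainder, which gives one implication. Conversely, the fibres of $(\bigsqcup X_j)^*\to\mathbb N^*$ are the nonprincipal ultracoproducts of the $X_j$. They are connected and $\mathbb N^*$ is totally disconnected, so they are the connected components. The same holds for $M\times\mathbb N$. Hence every nonprincipal ultracoproduct of the $X_j$ is homeomorphic to an ultracopower of $M$. By 6.2, the set of $j$ with $X_j\cong M$ belongs to every nonprincipal ultrafilter, so it is cofinite. □

## 8. EARLIER WORK

The lattice of *all* closed sets was studied by Henson, Jockusch, Rubel and Takeuti [HJRT1977]. They characterise some familiar spaces, among them the closed disc, by the theory of this lattice. For $\mathbb R^n$, $n\ge2$, that theory is as complicated as second order arithmetic, see [KudSel2017]. Kim, Koberda and de la Nuez González [KiKoNu2023] show that a compact connected manifold is singled out among such manifolds by one sentence about its homeomorphism group. In both settings one can quantify over points and over continuum many other objects. A base may be countable and have no atoms, so these methods do not apply to Theorem A.

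The results closest to ours are Bankston's. He introduced ultracoproducts as a substitute for elementary equivalence of spaces [Bankst1987]. He proved that among locally connected compact metric spaces the ultracopowers determine arcs and circles [Bankst1988], and more generally finite graphs [Bankst2012]. I am not aware of an earlier result of this kind for a manifold of dimension at least 2. Local connectedness cannot be dropped even for the arc [Gurevi1988].

Two further ideas are borrowed. Coding an unbounded finite set by the components of a single closed set goes back to [Grzego1951] and is central in [Tressl2016, 6.2]; in 3.2 we use it without atoms. The successive corrections in 5.6 follow the pattern of Brown's approximation theorem for inverse limits [Brown1960].

We conclude with two questions.

(1) Does Theorem A hold for compact manifolds with boundary, or for all compact connected polyhedra? Our proof treats neither case. A stratified form of 2.4 seems to be needed.

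(2) Can $\sigma_M$ be computed from a triangulation of $M$, and how many quantifier alternations does it need?

[^1]: A compact Hausdorff space has dimension $\le n$ if and only if any $n+2$ closed sets with empty intersection can be enlarged to closed sets that cover the space and still have empty intersection. So (d) follows from (a) and (b).
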